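# A short proof that perfect phylogeny has no local obstructions, with six states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Iersel, Jones and Kelk proved that for every $t$ there is an incompatible set of 8-state characters in which every $t$ characters are compatible. We give a new construction with a much shorter proof. It uses one family of characters and one family of trees, together with their mirror images. It needs only six states, so it also settles the cases of six and seven states, which they left open.

## 1. Introduction

Let $X$ be a finite set of *taxa*. A *tree on $X$* is an unrooted tree whose leaves are the elements of $X$. For $S\subseteq X$, let $T[S]$ be the smallest subtree of $T$ containing $S$.

An *$r$-state character* is a partition of $X$ into at most $r$ parts, called *states*. Empty parts are ignored. A tree $T$ *displays* a character if the subtrees $T[S]$, as $S$ ranges over the states, are pairwise vertex-disjoint. A set of characters is *compatible* if some tree displays all of them, and such a tree is a *perfect phylogeny*. These are the definitions used in [4].

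### Previous results

The *local obstructions conjecture* asserted that for each $r$ there is a number $f(r)$ with the following property: a set of $r$-state characters is compatible whenever all its subsets of size at most $f(r)$ are.

For the least such number, $f(2)=2$ (Buneman [1]) and $f(3)=3$ (Fitch [2] for the lower bound; Lam, Gusfield and Sridhar [5] for the upper bound). Further lower bounds are:

- $f(r)\ge r$ (Meacham [6]);
- $f(4)\ge5$ (Habib and To [3]);
- $f(r)\ge\lfloor r/2\rfloor\lceil r/2\rceil+1$ (Shutters, Vakati and Fernández-Baca [7]).

Van Iersel, Jones and Kelk disproved the conjecture.

**Theorem A** ([4]). *For every integer $t$ there is an incompatible set of 8-state characters in which every subset of at most $t$ characters is compatible.*

In their examples every proper subset is compatible. They left the conjecture open for $r=4,5,6,7$. I know of no other proof of Theorem A, and of no earlier reduction in the number of states.

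### What is new

**Theorem B.** *For every $n\ge1$ there is an incompatible set of $2n$ six-state characters on $3n+1$ taxa in which every proper subset is compatible.*

Every six-state character is an 8-state character, so taking $2n>t$ gives Theorem A. Theorem B also shows that $f(6)$ and $f(7)$ do not exist.

The main contribution is the simplicity of the proof. The proof in [4] takes 23 lemmas. It checks four kinds of characters against four kinds of trees, with parity and boundary cases. It then proves incompatibility by locating the leaves of a hypothetical tree one at a time and propagating generalized quartets. Here, incompatibility is a short induction that compares positions along a single path, and compatibility is one check with two cases. No outside result is used.

The general plan comes from [4]: use a chain of characters that lump distant taxa into a left state and a right state, and use trees that change pattern at the omitted character. Comparing taxa by their positions along a path between two fixed leaves is a standard device; compare Steel's reduction from betweenness [8]. The characters below, and the argument that they are incompatible, are new.

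## 2. The characters

Fix $n\ge1$. The taxa are $x_0,\dots,x_n$, $y_1,\dots,y_n$ and $z_1,\dots,z_n$. The *index* of a taxon is its subscript. It helps to picture the taxa in a row:

$$
x_0\quad \begin{matrix}y_1\\ z_1\end{matrix}\quad x_1\quad \begin{matrix}y_2\\ z_2\end{matrix}\quad x_2\quad\cdots\quad x_{n-1}\quad \begin{matrix}y_n\\ z_n\end{matrix}\quad x_n .
$$

For $1\le i\le n$, the character $\alpha_i$ has the states

$$
\begin{aligned}
L_i&=\{\text{taxa of index at most } i-2\},\\
M_i&=\{x_{i-1},\,y_i\},\\
R_i&=\{z_i,\,x_n\}\cup\{\text{taxa of index at least } i+1\},
\end{aligned}
$$

together with a singleton state for each remaining taxon. Only $y_{i-1}$, $z_{i-1}$ and $x_i$ can remain, so $\alpha_i$ has at most six states.

The *mirror image* of a character or tree is obtained by reflecting the row, that is, by the relabelling

$$
x_j\mapsto x_{n-j},\qquad y_j\mapsto y_{n+1-j},\qquad z_j\mapsto z_{n+1-j}.
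$$

Let $\beta_i$ be the mirror image of $\alpha_{n+1-i}$. Thus one state of $\beta_i$ is $\{y_i,x_i\}$, and another contains $x_0$ and $z_i$.

We prove Theorem B for

$$C=\{\alpha_1,\dots,\alpha_n,\ \beta_1,\dots,\beta_n\}.$$

The idea is that $\alpha_i$ and $\beta_i$ force $y_i$ to branch off the $x_0$–$x_n$ path at the same point as $x_{i-1}$ or $x_i$. The end $x_0$ is unavailable, so $y_1$ takes $x_1$. Then $y_2$ must take $x_2$, and so on, until $y_n$ has no partner. If one character is dropped, some $y_k$ needs no partner, and all the others can be paired.

## 3. The set $C$ is incompatible

Suppose that a tree $T$ displays every character in $C$. Call the path from $x_0$ to $x_n$ the *spine*, and order its vertices from $x_0$ to $x_n$. For a taxon $u$, let $p(u)$ be the spine vertex nearest to $u$. If $p(u)\ne p(w)$, then the path from $u$ to $w$ contains $p(u)$, $p(w)$ and every spine vertex between them.

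Since $x_0$ is a leaf, $p(x_0)<p(y_1)$. Now suppose that $p(x_{i-1})<p(y_i)$ for some $i$, and put $v=p(y_i)$.

1. The path from $x_{i-1}$ to $y_i$ contains $v$. Since $T$ displays $\alpha_i$, the subtree $T[R_i]$ avoids $v$. This subtree contains $x_n$, so
$$p(u)>v\quad\text{for every } u\in R_i.$$

2. In particular $p(z_i)>v$, so the path from $x_0$ to $z_i$ contains $v$. Since $T$ displays $\beta_i$, the path from $y_i$ to $x_i$ avoids $v$. Hence
$$p(x_i)=v.$$

If $i<n$, then $y_{i+1}\in R_i$, and the two steps give $p(x_i)<p(y_{i+1})$. By induction, both steps therefore hold for $i=n$. But then step 1 gives $p(x_n)>v$, while step 2 gives $p(x_n)=v$. This contradiction shows that $C$ is incompatible. ∎

## 4. Every proper subset of $C$ is compatible

Fix $k$ with $1\le k\le n$. Write $(u\,w)$ for a *cherry*: a new vertex adjacent to the two leaves $u$ and $w$. For $1\le j\le n$, define the *block* $W_j$ to be the following ordered list of two items:

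$$
W_j=\begin{cases}
(y_j\,x_j),\ \ z_j & \text{if } j<k,\\
y_k,\ \ z_k & \text{if } j=k,\\
z_j,\ \ (x_{j-1}\,y_j) & \text{if } j>k.
\end{cases}
$$

Take a spine from $x_0$ to $x_n$ with $2n$ inner vertices. Attach the items of $W_1,\dots,W_n$ to these vertices in order, each by one edge. Call the resulting tree $T_k$. For example, this is $T_2$ when $n=3$:

```
      y1   x1                         x2   y3
        \ /                             \ /
         o     z1    y2    z2    z3      o
         |     |     |     |     |       |
x0 ------o-----o-----o-----o-----o-------o------ x3
```

Let $T_k'$ be $T_k$ with $y_k$ and $z_k$ interchanged. Reading the blocks backwards shows that $T_k$ is the mirror image of $T'_{n+1-k}$.

**Claim.** *The tree $T_k$ displays every $\alpha_i$, and $T_k'$ displays every $\alpha_i$ with $i\ne k$.*

*Proof.* A leaf lies in the subtree spanned by a state only if it belongs to that state, so singleton states never cause an intersection. It therefore suffices to delete edges so that the nonempty sets among $L_i,M_i,R_i$ each lie in a component of their own.

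Regard the ends $x_0$ and $x_n$ as blocks $W_0$ and $W_{n+1}$. In both trees, a taxon of index $j$ lies in $W_j$ or $W_{j+1}$, and it lies in $W_j$ if $j<k$. In particular, every taxon of $R_i$ other than $z_i$ lies in a block after $W_i$.

*Case $i>k$.* Here $M_i$ is the cherry of $W_i$, and $L_i$ lies in the blocks before $W_i$. Delete the edge attaching this cherry and the spine edge between $W_{i-1}$ and $W_i$.

*Case $i\le k$, with $i\neq k$ if the tree is $T_k'$.* Here $L_i$ lies in the blocks before $W_{i-1}$, and $x_{i-1}$ lies in $W_{i-1}$. The first item of $W_i$ contains $y_i$, and the second is $z_i$. Delete the spine edge between these two items. If $i\ge2$, also delete the spine edge between $W_{i-2}$ and $W_{i-1}$. (If $i=1$, then $L_i$ is empty.)

In both cases the deletions separate $L_i$, $M_i$ and $R_i$ as required. ∎

Apply the claim to $T'_{n+1-k}$ and take mirror images. This shows that $T_k$ displays every $\beta_i$ with $i\ne k$. So $T_k$ displays all the $2n-1$ listed characters other than $\beta_k$. This holds for every $k$, so by symmetry $T_k'$ displays all those other than $\alpha_k$. Hence every proper subset of $C$ is compatible.

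Finally, by Section 3, none of these trees displays its omitted character. Each listed character therefore differs from all the others, and $|C|=2n$. This proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

As observed in [4], singleton states may be replaced by gaps (missing data). Their construction then has four states plus gaps. Ours has three states, with at most three gaps in each character.

For characters without gaps, the local obstructions conjecture holds for $r\le3$ by [1, 5] and fails for $r\ge6$ by Theorem B. The cases $r=4$ and $r=5$ are not decided here.

## References

1. P. Buneman, The recovery of trees from measures of dissimilarity, in *Mathematics in the Archaeological and Historical Sciences*, Edinburgh University Press, 1971, 387–395.
2. W. M. Fitch, Toward finding the tree of maximum parsimony, in *Proceedings of the Eighth International Conference on Numerical Taxonomy*, Freeman, 1975.
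3. M. Habib and T.-H. To, On a conjecture of compatibility of multi-states characters, arXiv:1105.1109 (2011).
4. L. van Iersel, M. Jones and S. Kelk, A third strike against perfect phylogeny, *Systematic Biology* 68 (2019), 814–827; arXiv:1804.07232.
5. F. Lam, D. Gusfield and S. Sridhar, Generalizing the splits equivalence theorem and four gamete condition: perfect phylogeny on three-state characters, *SIAM Journal on Discrete Mathematics* 25 (2011); arXiv:0905.1417.
6. C. A. Meacham, Theoretical and computational considerations of the compatibility of qualitative taxonomic characters, in *Numerical Taxonomy*, Springer, 1983.
7. B. Shutters, S. Vakati and D. Fernández-Baca, Incompatible quartets, triplets, and characters, *Algorithms for Molecular Biology* 8 (2013), article 11; see also arXiv:1205.5779.
8. M. Steel, The complexity of reconstructing trees from qualitative characters and subtrees, *Journal of Classification* 9 (1992), 91–116.
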